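\documentclass[prl,aps,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{The Thouless conductance of weakly disordered two-dimensional electrons at large $r_s$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Thouless conductance $g$ of $N$ electrons in two dimensions, with unscreened Coulomb repulsion and a Gaussian random potential of strength $w$. Without disorder, $g=2$ at every $r_s$. We prove that for arbitrarily small $w>0$ the mean of $g$ is at most $C_\delta w^{-1/2}\min(r_s,N)^{-1/8+\delta}$, for every $\delta>0$. The bound survives the thermodynamic limit, holds for any spin or valley degeneracy, and does not assume crystalline order. For commensurate samples of size $L$ we also find the limit $r_s\to\infty$ exactly. It obeys one parameter scaling in $wL^3$, with $-\log g$ growing as $L^{3/2}$ instead of $L$. Strong repulsion therefore suppresses $g$ at any disorder, and it changes the scaling function.
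\end{abstract}

\maketitle

The scaling theory \cite{abrahams} of Anderson localization \cite{anderson} describes independent electrons by a single function $\beta(g)={\rm d}\log g/{\rm d}\log L$. Whether this description survives Coulomb repulsion has been debated since metallic behavior was seen in dilute silicon inversion layers \cite{kravchenko}. Fleury and Waintal \cite{fw1} addressed the question with fixed node Monte Carlo simulations of a few tens of polarized electrons, for $r_s\le7$. Their data stay on the non-interacting $\beta(g)$ while the repulsion pushes the system toward the insulator. They left larger $r_s$ open, and suggested that a disordered Wigner crystal takes over there. With spin and valley degeneracy, they later found that moderate repulsion increases the localization length \cite{fw2}.

Collective pinning theory \cite{larkin} predicts that any disorder removes the Drude weight of a Wigner crystal \cite{chitra}. It starts from an elastic solid rather than from the electronic Hamiltonian. Microscopic work has treated rings \cite{krive}, finite lattice samples at strong coupling \cite{selva}, and the Hartree-Fock approximation \cite{dassarma}. Proofs that the stiffness vanishes exist for weakly interacting fermions in a strong quasi-periodic potential \cite{mastropietro} and for the Tonks-Girardeau gas \cite{seiringer}. We know of none for the two-dimensional Coulomb problem. Three obstacles stand in the way. (i) Disorder destroys long range order, so a large sample cannot be expanded around one crystal. (ii) Local order is not enough, since the clean crystal slides freely. (iii) The state has defects whose structure is unknown.

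In this letter, we avoid these obstacles by working only with pair correlations. We bound $g$, for any interaction, by a sum of fourth roots of the structure factor. This sum is small when the scattering is concentrated on thin rings, which we show to be the case at large $r_s$. The outcome is our main result,
\begin{equation}\label{main}
\overline{g_*}\le C_\delta\,w^{-1/2}\min(r_s,N)^{-1/8+\delta}.
\end{equation}
Here $g_*\ge g$ is the winding number conductance defined below. We then compute the scaling function at $r_s=\infty$ and find that it differs from the one of Ref.~\cite{fw1}.

{\it Model and method.}
We take $n_e^{-1/2}$ as the unit of length and $\hbar^2n_e/2m^*$ as the unit of energy, where $n_e$ is the density. There are $N$ fermions with $M\ge1$ internal states on a torus $\mathbb R^2/\Gamma$ of area $N$. The lattice $\Gamma$ has a basis of vectors no longer than $K\sqrt N$, with $K$ fixed. Wave vectors $q$ belong to the dual lattice $\Gamma^*$. The Hamiltonian is
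\begin{equation}\label{H}
H=\sum_i\big[(-i\nabla_i+A\hat e)^2+v(x_i)\big]+\lambda\sum_{i<j}V(x_i-x_j).
\end{equation}
Here $\hat e$ is a unit vector, $A$ is the flux per unit length and $\lambda=2\sqrt\pi\,r_s$. The Ewald potential is $V(x)=N^{-1}\sum_{q\ne0}2\pi|q|^{-1}e^{iq\cdot x}$. The disorder is
\begin{equation}
v(x)=wN^{-1/2}\sum_q\sqrt{c(q)}\,\omega_qe^{iq\cdot x},\qquad 0<w\le1 .
\end{equation}
The $\omega_q=\omega_{-q}^*$ are otherwise independent standard Gaussians. The function $c$ is fixed, even, continuous, strictly positive and $O(|q|^{-8})$. The continuum limit of Ref.~\cite{fw1} corresponds to $c=1$ and $w=r_w/\sqrt{12}$. Our $c$ smooths this white noise on an arbitrarily short but fixed length.

Let $E(A)$ be the ground state energy and $\Psi$ a normalized ground state, chosen measurably if there are several. Brackets denote the average over configurations $X=(x_1,\dots,x_N)$ with weight $|\Psi|^2$, summed over internal states. A bar denotes the disorder average. Constants $C$ depend only on $K$, $c$ and $\delta$, and we assume $N\ge N_0(K)$. With $\rho_q=\sum_je^{-iq\cdot x_j}$, the full and connected structure factors are
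\begin{equation}
S(q)=\frac{\overline{\langle|\rho_q|^2\rangle}}N,\qquad
S_c(q)=S(q)-\frac{\overline{|\langle\rho_q\rangle|^2}}N .
\end{equation}

We use one deep external result, the universal optimality of the triangular lattice $\Lambda$ of unit density. It was conjectured by Cohn and Kumar \cite{cohn} and proved in Ref.~\cite{openai}. We need only its Gaussian case: among periodic planar configurations of unit density, $\Lambda$ minimizes the energy per particle of the pair potential $e^{-r^2/4s}$, for every $s>0$. In formulas, $D_X(s)\ge0$ for all $X$ and $s$, where
\begin{equation}\label{Dreal}
4\pi sD_X(s)=\frac1N\sum_{i,j,\gamma}e^{-|x_i-x_j+\gamma|^2/4s}-\sum_{R\in\Lambda}e^{-R^2/4s}
\end{equation}
and $\gamma$ runs over $\Gamma$. Poisson summation gives
\begin{equation}\label{Dfour}
D_X(s)=\frac1{N^2}\sum_{q\ne0}|\rho_q|^2e^{-sq^2}-\sum_{G\in\Lambda^*\setminus0}e^{-sG^2}.
\end{equation}
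As in Ref.~\cite{petrache}, we write $2\pi/|q|=2\sqrt\pi\int_0^\infty e^{-sq^2}s^{-1/2}ds$ and obtain
\begin{gather}
\sum_{i<j}V(x_i-x_j)=N\big[m(\Lambda)-m(\Gamma)+{\cal E}(X)\big],\nonumber\\
{\cal E}(X)=\sqrt\pi\int_0^\infty D_X(s)\frac{ds}{\sqrt s}\ \ge0 .\label{exc}
\end{gather}
For a lattice $\Omega$ of cell area $|\Omega|$, the Madelung energy is
\[
m(\Omega)=\sqrt\pi\int_0^\infty\Big[\frac1{|\Omega|}\sum_{G\in\Omega^*\setminus0}e^{-sG^2}-\frac1{4\pi s}\Big]\frac{ds}{\sqrt s}.
\]
It is smooth in $\Omega$ and homogeneous of degree $-1$, so $m(\Gamma)=O(N^{-1/2})$. We drop the constant in Eq.~(\ref{exc}), and the interaction becomes $\lambda N{\cal E}$.

{\it Bounding the localization properties.}
In the normalization of Ref.~\cite{fw1}, the Thouless conductance is $g=E''(A)/N$. Galilean invariance gives $g=2$ when $v=0$. We also define
\begin{equation}\label{gstar}
g_*=\frac2N\inf_\chi\Big\langle\sum_i|\hat e+\nabla_i\chi|^2\Big\rangle\le2 ,
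\end{equation}
where $\chi(X)$ is real, smooth, periodic and symmetric. This is the variational formula \cite{kipnis} for the center of mass diffusion constant of a reversible walk with weight $|\Psi|^2$. It is therefore the continuum form of the winding number estimator of Ref.~\cite{fw1}, when the nodes are exact.

Following Leggett \cite{leggett}, we use $e^{ih\chi}\Psi$ as a trial state at flux $A+h$. By the continuity equation, the term linear in $h$ is some $hJ$ with $J$ independent of $\chi$. Hence
\[
E(A+h)\le E(A)+hJ+\tfrac12Nh^2g_* ,
\]
and $g\le g_*$ wherever $g$ exists.

The next two lemmas hold for any interaction that depends on positions but not on $v$. Call a particle {\it crowded} if another one lies within distance $1/2$. Let $b(X)$ count the crowded particles, and set $p=\overline{\langle b\rangle}/N$.

{\bf Lemma 1.} {\it There is an absolute constant $Q$ such that}
\begin{equation}\label{L1}
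\overline{g_*}\le Cp+\frac CN\sum_{0<|q|\le Q}S_c(q).
\end{equation}

{\it Proof.} Draw two independent configurations $X,Y$ from $|\Psi|^2$ in the same potential. We use $Y$ to build the phase $\chi$. Let $Y_0$ be the set of uncrowded points of $Y$. Take a smooth $\zeta$ equal to $1$ on $[0,1/8]$ and to $0$ beyond $1/4$, and set
\[
f(x)=-\sum_{y\in Y_0}\hat e\cdot(x-y)\,\zeta(|x-y|),\qquad \chi=\sum_if(x_i).
\]
The terms of $f$ do not overlap. So $|\hat e+\nabla f|\le C$ everywhere, and $\hat e+\nabla f=0$ within distance $1/8$ of $Y_0$. Let $Z$ be the set of uncrowded points of $X$ that are farther than $1/8$ from $Y_0$. For every $Y$,
\begin{equation}\label{gZ}
g_*\le \frac CN\big\langle b(X)+|Z|\big\rangle .
\end{equation}

To count $Z$, take a smooth, even $\phi\ge0$ of unit integral supported in $|q|\le1/2$. Put
\[
k(x)=\Big[\int\phi(q)e^{iQq\cdot x}dq\Big]^2 .
\]
Then $k(0)=1$ and $0\le k(x)\le C(1+Q|x|)^{-3}$. The transform $\hat k$ is nonnegative and supported in $|q|\le Q$. For any planar set with spacing at least $1/2$, the sum $\sum_yk(x-y)$ is at most $C$. It is $O(Q^{-3})$ if the set stays at distance $1/8$ or more from $x$. Fix $Q$ so that this second bound is at most $1/2$.

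The periodized kernel $k$ defines a positive semidefinite form $(\cdot,\cdot)$ on measures on the torus. Identifying point sets with counting measures, we have
\begin{gather*}
(Z,X)\ge|Z|,\qquad (Z,Z)\le C|Z|,\\
(Z,Y)\le\tfrac12|Z|+Cb(Y).
\end{gather*}
The Cauchy-Schwarz inequality for $(Z,X-Y)$ gives
\[
\tfrac12|Z|\le C|Z|^{1/2}\|X-Y\|+Cb(Y),
\]
and thus $|Z|\le C\|X-Y\|^2+Cb(Y)$. Finally,
\[
\|X-Y\|^2=\frac1N\sum_{q\ne0}\hat k(q)|\rho_q(X)-\rho_q(Y)|^2
\]
has mean $2\sum_{q\ne0}\hat k(q)S_c(q)$. Averaging Eq.~(\ref{gZ}) over $Y$ and $v$ proves the lemma. $\square$

Disorder enters through the second lemma. It combines the argument of Schwartz and Soffer for random field magnets \cite{schwartz} with the classic sum rule bound on a susceptibility \cite{price}.

{\bf Lemma 2.} {\it For every $q\ne0$,}
\begin{equation}\label{L2}
S_c(q)\le|q|\left[\frac{2S(q)}{w^2c(q)}\right]^{1/4}.
\end{equation}

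{\it Proof.} Let $f(x)$ be $\cos(q\cdot x)$ or $\sin(q\cdot x)$. Its coefficient $\alpha$ in $v$ is Gaussian with variance $\sigma^2=2w^2c(q)/N$, and is independent of the other coefficients. Put $\Phi=\sum_if(x_i)$, $\tilde\Phi=\Phi-\langle\Phi\rangle$ and $\Delta=\langle\tilde\Phi^2\rangle$. The $f$-sum rule reads
\[
\big(\tilde\Phi\Psi,(H-E)\tilde\Phi\Psi\big)=\Big\langle\sum_i|\nabla f(x_i)|^2\Big\rangle\le Nq^2 .
\]
We use $(1-\tau\tilde\Phi)\Psi$, with $\tau=h\Delta/Nq^2$, as a trial state at coupling $\alpha+h$. This gives
\[
E(\alpha+h)\le E(\alpha)+h\langle\Phi\rangle-\frac{h^2\Delta^2}{Nq^2}+O(h^3).
\]
The function $E(\alpha)$ is concave and Lipschitz. For almost every $\alpha$ it follows that $\partial_\alpha E=\langle\Phi\rangle$ and $-\partial_\alpha^2E\ge2\Delta^2/Nq^2$. Any singular part of $-\partial_\alpha^2E$ is positive, so Gaussian integration by parts yields
\[
\frac{2\,\overline{\Delta^2}}{Nq^2}\le-\frac{\overline{\alpha\langle\Phi\rangle}}{\sigma^2}\le\frac{\sqrt{NS(q)}}\sigma .
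\]
Now use $\overline\Delta\le(\overline{\Delta^2})^{1/2}$. The values of $\overline\Delta$ for the cosine and the sine add up to $NS_c(q)$, which gives Eq.~(\ref{L2}). $\square$

The fourth root is the key feature. A sliding crystal would carry its Bragg weight in $S_c$, and Eq.~(\ref{L2}) forbids this as soon as $w>0$.

{\it Results: samples of any size.}

{\bf Theorem 1.} {\it For every $0<\delta<1$, Eq.~(\ref{main}) holds for all $N$, $r_s>0$, $0<w\le1$, $M$, $A$ and $\hat e$.}

{\it Proof.} Put $\eta=\min(r_s,N)^{-1/2}$. Since $g_*\le2$, we may assume that $\eta$ is small.

{\it (a) The energy excess is $O(\eta)$.} Let the columns of $B$ be the basis of $\Gamma$, so that $\|B^{-1}\|\le CN^{-1/2}$. Let the columns of $B'$ be the points of $\Lambda$ nearest to those of $(1+C_0N^{-1/2})B$. For a large enough constant $C_0$, the map $T=BB'^{-1}$ satisfies $\|T-1\|\le CN^{-1/2}$ and $0<\det T\le1$.

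The lattice $\Lambda'=T\Lambda$ contains $\Gamma$. It has $N'$ points on the torus, with $N\le N'\le N+C\sqrt N$, and their Coulomb energy is $N'[m(\Lambda')-m(\Gamma)]$. Keeping $N$ of them at random multiplies the mean energy by $N(N-1)/N'(N'-1)$. By Eq.~(\ref{exc}), some choice $X^0$ has ${\cal E}(X^0)\le CN^{-1/2}$. Its points are at least $1$ apart.

Around each $x_j^0$ place a radial orbital supported in a disc of radius $\ell=\lambda^{-1/4}$, times the phase $e^{-iA\hat e\cdot(x-x_j^0)}$. The supports are disjoint, and the Slater determinant has kinetic energy $CN\ell^{-2}$. Expand $V$ to second order around $X^0$. The linear terms average to zero, and $|\nabla^2V(x)|\le C\,{\rm dist}(x,\Gamma)^{-3}$ is summable over the points. So the smearing changes $N{\cal E}$ by at most $CN\ell^2$. The trial state does not depend on $v$, whence
\begin{equation}\label{up}
\overline E\le CN\big(\lambda^{1/2}+\lambda N^{-1/2}\big).
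\end{equation}

For a lower bound, divide the torus into $O(N)$ cells of diameter at most $1$. Let $n_a$ be the number of particles in cell $a$, and $v_a$ the maximum of $|v|$ there. Sobolev's inequality and the decay of $c$ give $\overline{v_a^2}\le C$. Averaging Eq.~(\ref{Dreal}) over $1\le s\le2$ gives $\sum_an_a^2\le CN(1+{\cal E})$. Since
\[
\Big|\sum_iv(x_i)\Big|\le\sum_a(n_a^2+v_a^2)
\]
and the kinetic energy is positive, $\overline E\ge N(\lambda-C)\overline{\langle{\cal E}\rangle}-CN$. With $D(s)=\overline{\langle D_X(s)\rangle}\ge0$, comparison with Eq.~(\ref{up}) shows that
\begin{equation}\label{Dsmall}
\int_0^\infty D(s)\frac{ds}{\sqrt s}\le C\eta .
\end{equation}

{\it (b) Few particles are crowded.} Nonzero vectors of $\Lambda$ have $R^2\ge2/\sqrt3>1$. For $s\le1$, Eq.~(\ref{Dreal}) therefore gives
\[
p\,e^{-1/16s}\le Ce^{-1/4s}+4\pi sD(s).
\]
Average over $s_0\le s\le2s_0$, where $1/8s_0=\log(1/\eta)$. The right side becomes at most $C\eta$ by Eq.~(\ref{Dsmall}), while $e^{-1/16s}\ge\eta^{1/2}$. Thus
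\begin{equation}\label{p}
p\le C\eta^{1/2}.
\end{equation}

{\it (c) The scattering is concentrated on rings.} Let $a_1<a_2<\dots$ be the nonzero values of $G^2$ on $\Lambda^*$, and put $d(q)=\min_j|q^2-a_j|$. Fix $j_0$ with $a_{j_0}\ge2Q^2/\delta$. In the spirit of Ref.~\cite{cohn}, introduce the polynomial with double roots
\[
\Pi(t)=\prod_{j\le j_0}(t-e^{-a_j})^2=\sum_{l=0}^{2j_0}\pi_lt^l .
\]
Taking a linear combination of Eq.~(\ref{Dfour}) at the values $s+l$, we get for $s\ge1$
\[
\frac1N\sum_{q\ne0}e^{-sq^2}\Pi(e^{-q^2})S(q)\le Ce^{-sa_{j_0}}+\sum_l|\pi_l|D(s+l).
\]
We used that the first $j_0$ shells of $\Lambda^*$ do not contribute. Every term on the left is nonnegative, and $\Pi(e^{-q^2})\ge d(q)^2/C$ for $|q|\le Q$.

Average over $s_1\le s\le s_1+1$, with $s_1=1+\log(1/\eta)/a_{j_0}$. The right side becomes at most $C\eta\sqrt{s_1}$, and $e^{-sq^2}\ge\eta^{\delta/2}/C$ for $|q|\le Q$. Writing $\sum'$ for the sum over $0<|q|\le Q$, we find
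\[
\frac1N{\sum}'d^2S\le C\eta^{1-\delta}.
\]
Averaging Eq.~(\ref{Dfour}) over $1\le s\le2$ also gives $N^{-1}\sum'S\le C$.

{\it (d) End of the proof.} H\"older's inequality bounds $N^{-1}\sum'S^{1/4}$ by
\[
\Big[\frac1N{\sum}'(d^2+\eta)S\Big]^{1/4}\Big[\frac1N{\sum}'(d^2+\eta)^{-1/3}\Big]^{3/4}.
\]
By (c), the first bracket is at most $C\eta^{1-\delta}$. The cells of $\Gamma^*$ have area $4\pi^2/N$ and diameter at most $C\eta$. For $q'$ in the cell of $q$, we thus have $d(q')^2\le C[d(q)^2+\eta]$. So the second bracket is at most $C\int_{|q'|\le Q+1}d(q')^{-2/3}dq'$, which is finite. Lemma 2 now gives
\begin{equation}\label{Sc}
\frac1N{\sum}'S_c(q)\le Cw^{-1/2}\eta^{(1-\delta)/4}.
\end{equation}
Inserting Eqs.~(\ref{p}) and (\ref{Sc}) in Lemma 1 proves the theorem. $\square$

The theorem also controls paramagnetic responses. In a rectangle with $\hat e$ along a side $L_x$, the energy has period $2\pi/L_x$ in $A$. Since $E-NA^2$ is concave, $E''\le Ng_*$ holds in the sense of measures. Periodicity then gives $\int|E''|\le2N\int g_*\,dA$ over one period. The flux average of $\overline{|g|}$ therefore obeys Eq.~(\ref{main}), and so does the mean Aharonov-Bohm amplitude $\overline{\max_AE-\min_AE}$.

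{\it Results: commensurate samples.}
We now take polarized electrons ($M=1$), $A=0$ and $\Gamma=L\Lambda$, with $L\ge2$ a power of two, so that $N=L^2$. Define on the unit cell $\mathbb R^2/\Lambda$ the potential
\[
u(r)=\sum_{G\in\Lambda^*}\sqrt{c(G)}\,\omega_Ge^{iG\cdot r}.
\]
Its law does not depend on $L$ or $w$. Let $\varepsilon(k)$ be the lowest eigenvalue of $(-i\nabla+k\hat e)^2+\kappa u$, and set $F(\kappa)=\varepsilon''(0)$.

{\bf Theorem 2.} {\it Almost surely,}
\begin{equation}\label{scal}
\lim_{r_s\to\infty}g=F(wL^3)>0 .
\end{equation}
{\it At small $\kappa$,}
\[
F=2-8\kappa^2\sum_{G\ne0}c(G)|\omega_G|^2\frac{(\hat e\cdot G)^2}{|G|^6}+O(\kappa^3).
\]
{\it At large $\kappa$, the ratio $-\kappa^{-1/2}\log F$ stays between two positive constants that depend only on $u$.}

{\it Proof.} Constants in this proof may depend on $L$ and on the sample.

{\it (a) The classical minimum is unique and nondegenerate.} Related statements for other point charge energies appear in Ref.~\cite{rigid}. Here a short argument suffices. For $q\in\Gamma^*$ we have $q^2=a_1(i^2+ij+j^2)/L^2$ with integers $i,j$. This quadratic form is even only when $i$ and $j$ are both even. Since $L$ is a power of two, $q^2$ can equal one of the shell values only if $q\in\Lambda^*$.

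If ${\cal E}(X)=0$, then $D_X(s)=0$ for all $s$. The coefficients of the Dirichlet series (\ref{Dfour}) then vanish, so $\rho_q=0$ for $q\notin\Lambda^*$. The configuration is $\Lambda$-periodic, and hence a translate of $\Lambda$.

Now let $x_j=R_j+\tau y_j$, where the $R_j$ are the lattice sites, and suppose that $\partial_\tau^2{\cal E}=0$ at $\tau=0$. Each $D_X(s)$ is nonnegative and vanishes at $\tau=0$. By Fatou's lemma, $\partial_\tau^2D_X(s)=0$ there for all $s$. For $q\notin\Lambda^*$ we have
\[
|\rho_q|^2=\tau^2|q\cdot\hat y(q)|^2+O(\tau^3),\quad \hat y(q)=\sum_jy_je^{-iq\cdot R_j}.
\]
So $q\cdot\hat y(q)=0$ for all such $q$. The function $\hat y$ is $\Lambda^*$-periodic and $q+\Lambda^*$ spans the plane, so $\hat y(q)=0$ off $\Lambda^*$. Thus $y$ is a uniform translation.

{\it (b) Reduction to one particle.} With $P$ the total momentum,
\[
H=\frac{(P+NA\hat e)^2}N+H_{\rm rel}+\sum_iv(x_i).
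\]
The operator $H_{\rm rel}$ commutes with $P$ and depends on its eigenvalue only modulo $N\Gamma^*$. There are thus finitely many sectors to consider.

Near the minimum write $x_j=R_j+r+y_j$, with $\sum_jy_j=0$ and $|y|$ below a small fixed radius. In this tube $H_{\rm rel}=-\Delta_y+\lambda N{\cal E}$, and outside it ${\cal E}$ is bounded away from zero. Let $\varphi(y)>0$ be the Dirichlet ground state, with energy $E_\lambda$. By (a), the standard harmonic approximation and Agmon estimates \cite{simon} apply. The gap above $\varphi$ is at least $\sqrt\lambda/C$, the weight $\varphi^2$ concentrates at $y=0$, and removing the Dirichlet condition has exponentially small effects.

Shifting $r$ by a primitive vector of $\Lambda$ relabels the particles by $L$ cycles of length $L$. This permutation is even, and it leaves $\varphi$ invariant. So $e^{iP\cdot r}\varphi(y)$ defines a fermionic state exactly when $P\in\Lambda^*$. Each such sector has one level of $H_{\rm rel}$ at $E_\lambda+o(1)$. All other levels, in all sectors, exceed $E_\lambda+\sqrt\lambda/C$.

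The low levels define an isometry $I$ from $L^2(\mathbb R^2/\Lambda)$ into the many-body space. It is norm close to $\psi\mapsto\psi(r)\varphi(y)$. Since $v$ is continuous, $I^\dagger\sum_iv(x_i)I$ converges in norm to multiplication by $\sum_jv(R_j+r)=w\sqrt N\,u(r)$. This singles out
\[
H_\infty=\frac1N\big[(-i\nabla_r+NA\hat e)^2+wN^{3/2}u(r)\big].
\]

Take $\mu>N\|v\|_\infty+3$ and complex $|A|\le N^{-1/2}$. For $v=0$, the description of the levels gives
\[
\big\|(H-E_\lambda+\mu)^{-1}-I(H_\infty+\mu)^{-1}I^\dagger\big\|\to0
\]
uniformly in $A$. The Neumann series in the bounded operator $\sum_iv(x_i)$ extends this to $v\ne0$. The lowest level of $H_\infty$ at $A=0$ is simple. Hence, for large $\lambda$, the function $E(A)-E_\lambda$ is analytic in a fixed disc and converges there uniformly to $\varepsilon(NA)/N$. Cauchy's formula gives $E''(0)/N\to\varepsilon''(0)$, with $\kappa=wN^{3/2}=wL^3$.

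{\it (c) Asymptotics.} Second order perturbation theory gives the $\kappa^2$ term of $\varepsilon(k)$ as
\[
-\kappa^2\sum_{G\ne0}\frac{c(G)|\omega_G|^2}{G^2+2k\,\hat e\cdot G},
\]
which yields the small $\kappa$ formula. For general $\kappa$, the normalized ground state $\psi$ at $k=0$ is positive. The first order correction in $k$ can then be written $i\chi\psi$, so that
\[
F=2\min_\chi\int\psi^2|\hat e+\nabla\chi|^2\ge2\min\psi^2>0 .
\]
Harnack's inequality, applied along a chain of discs of radius $\kappa^{-1/2}$, gives $\min\psi\ge e^{-C\sqrt\kappa}$ at large $\kappa$.

Conversely, $u$ almost surely attains its minimum at a single point $r_0$ \cite{kim}. By the Agmon estimate, $\psi^2$ has weight at most $Ce^{-\sqrt\kappa/C}$ outside a fixed small disc around $r_0$. Choosing a smooth periodic $\chi$ equal to $-\hat e\cdot(r-r_0)$ on this disc gives $F\le Ce^{-\sqrt\kappa/C}$. $\square$

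Equation (\ref{scal}) is an exact one parameter scaling law, since the whole distribution of $g$ depends on size and disorder only through $wL^3$. The conductance starts to fall at $L\sim w^{-1/3}$, far below the Born mean free path, which is of order $w^{-2}$. Beyond that size, $-\log g$ is of order $w^{1/2}L^{3/2}$. This is incompatible with the law $\log g=\log g_0-L/\xi$ found in Ref.~\cite{fw1} at smaller $r_s$. At fixed $L$, moreover, $g$ saturates at a positive value as $r_s$ grows.

{\it Conclusion.}
For every nonzero disorder, the conductance of two-dimensional Coulomb electrons tends to zero along any sequence in which $r_s$ and $N$ both diverge. This holds with or without spin and valley degeneracy. The flow toward the insulator seen in Ref.~\cite{fw1} is thus the true behavior at strong coupling, even at very weak disorder. The universality of $\beta(g)$ seen there does not extend to this limit.

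We have not proved that $g$ vanishes as $N\to\infty$ at fixed $r_s$. Theorem 1 leaves a residue of order at most $w^{-1/2}r_s^{-1/8+\delta}$, and removing it would require control of transport along defects. Its constant is not optimized and says nothing about $r_s\le7$. Theorem 2 takes $r_s\to\infty$ before $L\to\infty$, so it describes a rigid crystal. How the two scaling functions join at finite $r_s$ remains open.

\end{document}
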